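\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\wt}{\widetilde}
\newcommand{\DN}{\Delta_n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Polymer coalescence via Gaussian interpolation]
{The covariance--coalescence identity for O'Connell--Yor polymers
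via Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rassoul-Agha, Shen, Zhang, and Zheng expressed the spatial derivative of the
two-point free-energy correlation of the O'Connell--Yor polymer through a
meeting probability and an exit probability. We give a short, self-contained
proof of their identity for all values of the parameters. The original proof
differentiates the free energy, and for this it uses a mollified environment
and Malliavin calculus. We use neither. Interpolating between two independent
copies of the environment moves the derivative onto the covariance of the
Hamiltonians, which is an explicit piecewise linear function. A permutation of
the jump locations then evaluates the result.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The O'Connell--Yor polymer \cite{OCY01} is a basic solvable model in the
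Kardar--Parisi--Zhang (KPZ) class. It is connected with the quantum Toda
lattice \cite{OC12}, and exact formulas show that its free energy has
Tracy--Widom fluctuations \cite{BCF14}. It also has a stationary version, from
which Sepp\"al\"ainen and Valk\'o \cite{SV10} obtained its scaling exponents.

Gaussian integration by parts gives another way to study such models. Pimentel
\cite{Pim22} and L\'opez and Pimentel \cite{LP22} applied it to Brownian
initial data, relating two-point functions to the endpoint of a geodesic or a
polymer. Gu and Quastel \cite{GQ24} applied it to the driving noise as well,
and proved that the KPZ equation preserves Brownian motion up to a height
shift. For the O'Connell--Yor polymer, Rassoul-Agha, Shen, Zhang, and Zheng
\cite{RSZZ26} found an exact identity between the derivative of the free-energy
correlation, the probability that two polymers meet, and the exit law of one
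polymer. Zhang \cite{Zha26} carried its zero-temperature form to the directed
landscape. Gu, Quastel, and Xian \cite{GQX26} also obtained a landscape
identity, starting from the polymer with a deterministic terminal reward.

The polymer computations in \cite{GQ24,RSZZ26,GQX26} begin by smoothing the
environment, because the free energy is not differentiable in space. In
\cite{RSZZ26}, one must then establish Malliavin differentiability, prove two
cancellation identities, and remove the smoothing uniformly in the starting
point. In this paper we prove the main theorem of \cite{RSZZ26} without any of
these steps. The only integration by parts that we need is the elementary formula
\begin{equation}\label{stein}
  \EE[g\,\varphi(g)]=\EE[g^2]\,\EE[\varphi'(g)],
\end{equation}
valid for a centered real Gaussian variable $g$ and a function
$\varphi\in C^1(\R)$ with bounded derivative.

\subsection{The point-to-line polymer with Brownian terminal data}

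An integer $n\geq1$, an inverse temperature $\be>0$, and a terminal strength
$\al\in\R$ are fixed throughout and omitted from the notation. The environment
$B=(B_0,\dots,B_n)$ consists of independent two-sided standard Brownian motions
vanishing at the origin, and $\EE$ is the expectation over the environment. Put
$\DN=\{\ga\in\R^n:0<\ga_1<\cdots<\ga_n\}$ and $\ga_0=0$. The path from $(x,0)$
indexed by $\ga$ runs along level $i$ from $x+\ga_i$ to $x+\ga_{i+1}$, and then
jumps to level $i+1$. Its Hamiltonian is
\[
  H_x(\ga)=\al B_n(x+\ga_n)
  +\sum_{i=0}^{n-1}\bigl(B_i(x+\ga_{i+1})-B_i(x+\ga_i)\bigr).
\]
The partition function, the free energy, and the quenched polymer measure are
\[
  Z_x=\int_{\DN}e^{\be(H_x(\ga)-\ga_n)}\,d\ga,
  \qquad
  F_x=\be^{-1}\log Z_x,
  \qquad
  Q_x(d\ga)=Z_x^{-1}e^{\be(H_x(\ga)-\ga_n)}\,d\ga.
\]
These are the objects $Z_x^{\al,\be}$, $F_x^{\al,\be}$, and $Q_x^{\al,\be}$ of
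\cite{RSZZ26}, with the Poisson reference density written out.

Given two paths $\wt\ga$ and $\ga$ with starting points $\wt x\neq x$, we write
\[
  S_i=\wt x+\wt\ga_i,\qquad T_i=x+\ga_i,\qquad 0\leq i\leq n.
\]
When $\wt x<x$, their first meeting level is
\[
  \tau=\min\{0\leq k\leq n-1:S_{k+1}>T_k\},\qquad \min\emptyset=\infty.
\]
When $\wt x>x$, the roles of $S$ and $T$ are reversed. The annealed law of the
pair is $\rmP_{\wt x,x}(\,\cdot\,)=\EE[(Q_{\wt x}\otimes Q_x)(\,\cdot\,)]$.

\subsection{Main result}

We prove the following statement, which is \cite[Theorem~1.1]{RSZZ26}.

\begin{theorem}\label{main}
Let $n\geq1$, $\al\in\R$, $\be>0$, and $\wt x\in\R$ be arbitrary. The function
$x\mapsto\EE[F_{\wt x}F_x]$ is differentiable at every $x\neq\wt x$, and
\begin{equation}\label{main_eq}
  \frac{\partial}{\partial x}\EE[F_{\wt x}F_x]
  =\frac{1-\al^2}{2}\sgn(\wt x-x)\,\rmP_{\wt x,x}(\tau\leq n-1)
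  +\al^2\Bigl(\EE\bigl[Q_0\{\ga_n>-x\}\bigr]-\ind_{\{\wt x<x\}}\Bigr).
\end{equation}
\end{theorem}

\subsection{Proof strategy}

There are two steps.

\smallskip\noindent
(1) \emph{Interpolation.}
We rotate the pair $(H_{\wt x},H_x)$ into an independent copy of
$(H_{\wt x},H_{x+\dl})$. Up to an additive constant, the law of $H_x$ does not
depend on $x$. This makes the Gibbs measure independent of the increments of
the velocity of the rotation, so integration by parts produces no derivative
of a Gibbs density and there is nothing to cancel. What remains is the change
in the covariance of the two Hamiltonians. That change is bounded by a constant
times $|\dl|$, and we can let $\dl\to0$ by dominated convergence.

The tools in this step are classical. Differentiation in the covariance goes
back to Price \cite{Pri58} and Slepian \cite{Sle62}, and the rotation is that
of Maurey and Pisier \cite{Pis86}. Interpolation of free energies is familiar
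from spin glasses \cite{GT02} and from Chatterjee's proof of the
Sudakov--Fernique inequality \cite{Cha05}. Our contribution is to apply it to a
spatial shift, in place of the analytic part of \cite{RSZZ26}.

\smallskip\noindent
(2) \emph{Switching.}
The derivative of the covariance is a sum of signs, which we average by
exchanging the two paths after their first meeting. This idea is not new. The
exchange is that of Karlin and McGregor \cite{KM59}, and the same symmetry is
used in \cite{GQ24,RSZZ26,GQX26}. The identity that we need is contained in
\cite[Lemma~2.2]{RSZZ26}, where it is derived by conditioning and the
memoryless property. We prove it again in the coordinates $(S,T)$, in which it
reduces to a permutation of variables.

\medskip\noindent
\textbf{Notation and conventions.}
Let $\cE$ be the space of continuous functions $U$ on the closure of $\DN$ for
which
\[
  \|U\|=\sup_\ga\frac{|U(\ga)|}{(1+\ga_n)^{3/4}}<\infty.
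\]
For $U\in\cE$, define a free energy and a probability density on $\DN$ by
\[
  f(U)=\be^{-1}\log\int_{\DN}e^{\be(U(\ga)-\ga_n)}\,d\ga,
  \qquad
  \rho_U(\ga)=e^{\be(U(\ga)-\ga_n-f(U))}.
\]
We write $\la\,\cdot\,\ra_U$ for the average under $\rho_U$, and
$\la\,\cdot\,\ra_{U,W}$ for the average under $\rho_U\otimes\rho_W$. Thus
$F_x=f(H_x)$, and $Q_x$ has density $\rho_{H_x}$. With $\zero=(0,\dots,0)$, set
$U^\circ=U-U(\zero)$, and note that $\rho_U=\rho_{U^\circ}$. The constant $C$
depends only on $n,\al,\be$ and may change from line to line.

\smallskip
Theorem~\ref{main} is proved in Section~\ref{proof_sec}. Appendix~\ref{app}
contains a growth bound and the consequence of \eqref{stein} used there.

\section{Proof of the main result}\label{proof_sec}

\subsection{The covariance of the Hamiltonians}

The field $H_x^\circ=H_x-\al B_n(x)$ is a fixed function of the increments
$B_i(x+\cdot)-B_i(x)$. Therefore
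\begin{equation}\label{stat}
  \text{the law of $H_x^\circ$ does not depend on $x$.}
\end{equation}
Fix $\wt x$, and let $R_x(\wt\ga,\ga)=\EE[H_{\wt x}(\wt\ga)H_x(\ga)]$. Since
$2\,\EE[B_i(s)B_i(t)]=|s|+|t|-|s-t|$, we have
\begin{align*}
  2R_x={}&\sum_{i=0}^{n-1}
  \bigl(|S_{i+1}-T_i|+|S_i-T_{i+1}|-|S_i-T_i|-|S_{i+1}-T_{i+1}|\bigr)\\
  &+\al^2\bigl(|S_n|+|T_n|-|S_n-T_n|\bigr).
\end{align*}
A change in $x$ translates every $T_j$ and leaves every $S_i$ in place, so
\begin{equation}\label{lip}
  |R_{x+\dl}-R_x|\leq(2n+\al^2)|\dl|.
\end{equation}
Suppose that $x\neq\wt x$. For Lebesgue-almost every $(\wt\ga,\ga)$, we have
$T_n\neq0$ and $S_i\neq T_j$ for all $i,j$. At such a pair $R_x$ is
differentiable in $x$, and
\begin{equation}\label{dR}
  2\,\partial_xR_x=K+\al^2\sgn(T_n),
  \qquad
  K=\sum_{i=0}^{n-1}\fD_i+\al^2s_{n,n},
\end{equation}
where
\[
  s_{i,j}=\sgn(S_i-T_j),
  \qquad
  \fD_i=s_{i,i}+s_{i+1,i+1}-s_{i,i+1}-s_{i+1,i}.
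\]

\subsection{The interpolation formula}

\begin{proposition}[\textsf{Differentiation of the correlation}]\label{interp}
For $x\neq\wt x$, the derivative of $\EE[F_{\wt x}F_x]$ in $x$ exists and
equals $\EE\la\partial_xR_x\ra_{H_{\wt x},H_x}$.
\end{proposition}

\begin{proof}
Let $B'$ be an independent copy of $B$, with Hamiltonians $H'$. For
$|\dl|\leq1$ and $0\leq\theta\leq\pi/2$, set
\[
  X_\theta=\cos\theta\,H_{\wt x}+\sin\theta\,H'_{\wt x},
  \qquad
  Y_\theta=\cos\theta\,H_x+\sin\theta\,H'_{x+\dl},
\]
and denote $\theta$-derivatives by a dot. By Lemma~\ref{growth}(iii), the norms
of $X_\theta,Y_\theta,\dot X_\theta,\dot Y_\theta$ are bounded, uniformly in
$\theta$ and $\dl$, by a random variable with all moments finite. We integrate
the derivative of $f(X_\theta)f(Y_\theta)$ over $\theta$ and take expectations.
Parts (i) and (ii) of Lemma~\ref{growth} justify this and give
\begin{equation}\label{ftc}
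  \EE[F_{\wt x}F_{x+\dl}]-\EE[F_{\wt x}F_x]
  =\int_0^{\pi/2}\EE\Bigl[f(X_\theta)\la\dot Y_\theta\ra_{Y_\theta}
  +f(Y_\theta)\la\dot X_\theta\ra_{X_\theta}\Bigr]\,d\theta.
\end{equation}

By \eqref{stat}, the pair $(Y_\theta^\circ,\dot Y_\theta^\circ)$ is a rotation
of two independent, identically distributed centered Gaussian fields. Hence
$Y_\theta^\circ$ and $\dot Y_\theta^\circ$ are independent, and so are
$X_\theta^\circ$ and $\dot X_\theta^\circ$. The cross-covariances are
\[
  \EE[X_\theta(\wt\ga)\dot Y_\theta(\ga)]
  =\EE[\dot X_\theta(\wt\ga)Y_\theta(\ga)]
  =\sin\theta\cos\theta\,(R_{x+\dl}-R_x)(\wt\ga,\ga),
\]
which is continuous, and bounded by \eqref{lip}. Lemma~\ref{ibp} therefore
applies to both terms in \eqref{ftc}, and we obtain the exact formula
\begin{equation}\label{exact}
  \frac{\EE[F_{\wt x}F_{x+\dl}]-\EE[F_{\wt x}F_x]}{\dl}
  =\int_0^{\pi/2}\sin2\theta\;
  \EE\Bigl\la\frac{R_{x+\dl}-R_x}{\dl}\Bigr\ra_{X_\theta,Y_\theta}\,d\theta,
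  \qquad \dl\neq0.
\end{equation}

Now fix $\theta$, $B$, and $B'$, and let $\dl\to0$. The field $X_\theta$ does
not depend on $\dl$, while $Y_\theta$ converges pointwise, with bounded norm,
to $Y_\theta^0=\cos\theta\,H_x+\sin\theta\,H'_x$. The difference quotient of
$R$ is bounded and converges almost everywhere. By Lemma~\ref{growth}(ii) and
dominated convergence in its numerator and denominator, the Gibbs average in
\eqref{exact} tends to $\la\partial_xR_x\ra_{X_\theta,Y_\theta^0}$.

The fields $X_\theta$ and $Y_\theta^0$ are the Hamiltonians from $\wt x$ and
$x$ in the environment $\cos\theta\,B+\sin\theta\,B'$, which has the law of
$B$. So the limit has expectation $\EE\la\partial_xR_x\ra_{H_{\wt x},H_x}$ for
every $\theta$. Since $\int_0^{\pi/2}\sin2\theta\,d\theta=1$, the proposition
follows from \eqref{lip} and bounded convergence in \eqref{exact}.
\end{proof}

\subsection{The quenched switching identity}

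\begin{lemma}[\textsf{Exchange of tails}]\label{switch}
Let $x\neq\wt x$ and $Q=Q_{\wt x}\otimes Q_x$. For almost every environment,
\[
  \int K\,dQ=\sgn(\wt x-x)
  \bigl(Q\{\tau\leq n-1\}+\al^2Q\{\tau=\infty\}\bigr).
\]
\end{lemma}

\begin{proof}
Interchanging the two paths reverses the sign of $K$ and preserves $\tau$, so
we may assume that $\wt x<x$. We disregard the null set on which some $S_i$
equals some $T_j$. Collecting the terms of the Hamiltonian by jump location
gives
\[
  H_x(\ga)-\ga_n=x-B_0(x)+\sum_{j=1}^nw_j(T_j),
\]
where $w_j=B_{j-1}-B_j$ for $j<n$ and $w_n(t)=B_{n-1}(t)+\al B_n(t)-t$. The
functions $w_j$ do not depend on the starting point. Under $Q$, the density of
$(S_j,T_j)_{1\leq j\leq n}$ is thus proportional to
\begin{equation}\label{density}
  \prod_{j=1}^ne^{\be w_j(S_j)+\be w_j(T_j)}
  \qquad\text{on }\{S_0<\cdots<S_n,\ T_0<\cdots<T_n\}.
\end{equation}

On a level $i<\tau$ we have $S_i<S_{i+1}<T_i<T_{i+1}$, so $\fD_i=0$. In
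particular, on $\{\tau=\infty\}$ all the $\fD_i$ vanish, $s_{n,n}=-1$, and
$K=-\al^2$.

Next fix $0\leq k\leq n-1$. The region $\{\tau=k\}$ is described by conditions
on $(S_j,T_j)_{j\leq k}$, which force $S_k<T_k$, together with
\[
  T_k<S_{k+1}<\cdots<S_n
  \qquad\text{and}\qquad
  T_k<T_{k+1}<\cdots<T_n.
\]
The permutation that exchanges $S_j$ and $T_j$ for all $j>k$ preserves this
region, Lebesgue measure, and the product in \eqref{density}. Hence it
preserves the restriction of $Q$ to $\{\tau=k\}$. On this region
$s_{k,k}=s_{k,k+1}=-1$ and $s_{k+1,k}=1$, so
\[
  K=-1+\Bigl(s_{k+1,k+1}+\sum_{i=k+1}^{n-1}\fD_i+\al^2s_{n,n}\Bigr).
\]
For $i,j>k$, the permutation sends $s_{i,j}$ to $-s_{j,i}$. It therefore
reverses the sign of the expression in parentheses, and
$\int_{\{\tau=k\}}K\,dQ=-Q\{\tau=k\}$. Summing over $k$ and adding the
contribution of $\{\tau=\infty\}$ proves the lemma.
\end{proof}

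\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $p=\rmP_{\wt x,x}(\tau\leq n-1)$. Proposition~\ref{interp}, formula
\eqref{dR}, and Lemma~\ref{switch} give
\[
  \frac{\partial}{\partial x}\EE[F_{\wt x}F_x]
  =\frac12\sgn(\wt x-x)\bigl(p+\al^2(1-p)\bigr)
  +\frac{\al^2}{2}\Bigl(2\,\EE\bigl[Q_x\{\ga_n>-x\}\bigr]-1\Bigr).
\]
The measure $Q_x$ is determined by $H_x^\circ$, so \eqref{stat} shows that
$\EE[Q_x\{\ga_n>-x\}]=\EE[Q_0\{\ga_n>-x\}]$. Finally,
$\frac12(\sgn(\wt x-x)-1)=-\ind_{\{\wt x<x\}}$, and \eqref{main_eq} follows.
\end{proof}

\appendix

\section{Growth bounds and Gaussian integration by parts}\label{app}

\begin{lemma}[\textsf{Growth bounds}]\label{growth}
Let $U,V\in\cE$.
\begin{enumerate}
\item[(i)] We have $|f(U)|+\la|V|\ra_U\leq C(1+\|U\|+\|V\|)^4$.
\item[(ii)] For each $r<\infty$, the functions $(1+|V|)e^{\be(U-\ga_n)}$ with
$\|U\|,\|V\|\leq r$ have a common integrable majorant on $\DN$. Consequently,
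$\frac{d}{ds}f(U_s)=\la\dot U_s\ra_{U_s}$ whenever $s\mapsto U_s$ is pointwise
$C^1$ and $\|U_s\|+\|\dot U_s\|$ is locally bounded.
\item[(iii)] There is a random variable $M$ with all moments finite such that
$\|H_x\|\leq C(1+|x|)M$ for all $x\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Young's inequality gives $|U(\ga)|\leq\frac12(1+\ga_n)+C\|U\|^4$. This proves
(ii) and, after integration, the bound $|f(U)|\leq C(1+\|U\|^4)$. Jensen's
inequality gives $\la|V|\ra_U\leq f(U+|V|)-f(U)$, which completes (i).

For (iii), take $M=\max_i\sup_t|B_i(t)|/(1+|t|)^{3/4}$. The bound on $\|H_x\|$
is immediate, and
\[
  M\leq\sum_{i=0}^n\sum_{k\geq0}2^{-3(k-1)/4}\sup_{|t|\leq2^k}|B_i(t)|.
\]
For $1\leq p<\infty$, Brownian scaling shows that the $k$th term has $L^p$ norm
$c_p2^{-k/4}$ with $c_p<\infty$. Hence $M\in L^p$.
\end{proof}

\begin{lemma}[\textsf{Integration by parts}]\label{ibp}
Let $U,V,W$ be centered, jointly Gaussian fields with paths in $\cE$, whose
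norms have all moments finite. Assume that $V^\circ$ and $W^\circ$ are
independent, and that $c(\eta,\ga)=\EE[U(\eta)V(\ga)]$ is bounded and
continuous. Then
\[
  \EE\bigl[f(U)\la V\ra_W\bigr]=\EE\la c\ra_{U,W}.
\]
\end{lemma}

\begin{proof}
Fix $\ga$, and put $g=V^\circ(\ga)$, $\sigma^2=\EE[g^2]$, and
$a(\eta)=\EE[U(\eta)g]=c(\eta,\ga)-c(\eta,\zero)$. We claim that
\begin{equation}\label{cond}
  \EE[g\,f(U)\mid W^\circ]=\EE[\la a\ra_U\mid W^\circ].
\end{equation}
Both sides vanish if $\sigma=0$. Otherwise, write
$U=U^\perp+\sigma^{-2}g\,a$. Then $g$ is uncorrelated with
$(U^\perp,W^\circ)$, and hence independent of it. The function
$\varphi(s)=f(U^\perp+\sigma^{-2}s\,a)$ is $C^1$ with bounded derivative, and
$\sigma^2\varphi'(g)=\la a\ra_U$. Applying \eqref{stein} conditionally on
$(U^\perp,W^\circ)$ proves \eqref{cond}.

Multiply \eqref{cond} by $\rho_W(\ga)$, which is a function of $W^\circ$. Take
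expectations and integrate over $\ga$. Fubini's theorem applies by
Lemma~\ref{growth}(i), and yields
\[
  \EE\bigl[f(U)\la V^\circ\ra_W\bigr]
  =\EE\la c\ra_{U,W}-\EE\la c(\cdot,\zero)\ra_U.
\]
The argument for \eqref{cond}, with $g=V(\zero)$ and with $W^\circ$ omitted,
gives $\EE[f(U)V(\zero)]=\EE\la c(\cdot,\zero)\ra_U$. Adding the last two
identities proves the lemma.
\end{proof}

\end{document}
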